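\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stein fillable open books need not be positive]{A short proof that Stein fillable open books need not be positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Wand and of Baker, Etnyre and Van Horn-Morris that the monodromy of an open book supporting a Stein fillable contact structure need not be a product of positive Dehn twists. Fillability follows from a single stabilization. Non-positivity follows by looking at one curve from the two ends of a separating arc. No classification of fillings or of tight contact structures is used.
\end{abstract}

\maketitle

\section{Introduction}

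For a compact oriented surface $\Sigma$ with boundary, let $\Gamma_\Sigma$ be its mapping class group relative to the boundary. An element of $\Gamma_\Sigma$ is \emph{positive} if it is a product of right-handed Dehn twists. We work with surfaces $\Sigma_T$ made by gluing two copies of a surface $T$ along a boundary arc $s$, where $T$ has positive genus and connected boundary. An \emph{exchange} is a mapping class of $\Sigma_T$ which, as seen from either end of $s$, sends every based loop in the left half to its copy in the right half (Definition~\ref{def_exchange}). We prove two facts about exchanges.

\begin{thm}\label{thm_obstruction}
No exchange is positive.
\end{thm}

\begin{thm}\label{thm_stabilization}
There is an exchange $\varphi$ such that a single positive stabilization of the open book $(\Sigma_T,\varphi)$ has positive monodromy.
\end{thm}

Together they give the first assertion of the following theorem, which is \cite[Theorem 1.3]{w} and was found independently in \cite{bev}. The second assertion takes one more lemma.

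\begin{thm}\label{thm_main}
An open book can support a Stein fillable contact structure and have non-positive monodromy. Infinitely many distinct $3$-manifolds carry such an open book with connected binding and page of genus two.
\end{thm}

A contact $3$-manifold is Stein fillable exactly when at least one of its supporting open books has positive monodromy \cite{ao,g,lp}. Theorem~\ref{thm_main} shows that the criterion cannot be tested on an arbitrary supporting open book. Wand's proof \cite{w} builds a theory of consistent right positions for pairs of arcs, deduces from it a nesting condition on the curves of a positive factorization, and finishes with a descent by Hurwitz moves. Baker, Etnyre and Van Horn-Morris \cite{bev} combine a cabling theorem, a Dehn twist formula for the cabled monodromy, the abelianization of the genus two mapping class group, and the classification of Stein fillings of $L(p,p-1)$. Brejevs and Wand later found examples of genus one. Their first paper \cite{bw1} relies on a tightness theorem of Hedden and Plamenevskaya and a non-fillability theorem of Lecuona and Lisca. Their second \cite{bw2} relies on Orevkov's work on quasipositive $3$-braids, Baldwin's computation of Heegaard Floer contact invariants, and Min and Nonino's classification of tight structures on Whitehead link surgeries. The proof below uses only surface topology and the two standard facts (C1) and (C2) of Section~\ref{sec_prelim}.

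Section~\ref{sec_prelim} recalls how Dehn twists move based loops. Section~\ref{sec_restrictions} proves Theorem~\ref{thm_obstruction}, and Section~\ref{sec_examples} proves Theorems~\ref{thm_stabilization} and~\ref{thm_main}.

The examples are not new. They are $(2,1)$-cables, as comparison with the monodromy formula of Kazez and Roberts \cite[Section 3]{kr} shows, although we do not use this description. The idea of using these cables comes from \cite{bev}, and our family includes the examples given there. That paper also observes that one stabilization turns a $(2,1)$-cable into a $(2,2)$-cable with positive monodromy. Lemma~\ref{lem_braid} is a quick route to this fact, and the twists it produces are familiar from the Matsumoto--Cadavid--Korkmaz relation (see \cite{h}). Our main contribution is the obstruction of Section~\ref{sec_restrictions}. We do not reprove Wand's general results on right positions, or treat his particular monodromies.

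\section{Preliminaries}\label{sec_prelim}

Surfaces are compact, connected and oriented, and have nonempty boundary. The positive twist $\tau_c$ makes a path turn right on reaching the simple closed curve $c$. Null-homotopic curves are omitted from factorizations. Maps are composed from right to left. From contact topology we need the following (see \cite{ao,g,lp}, or the lectures \cite{e}).

\begin{itemize}
\item[(C1)] Let $\Sigma'$ be $\Sigma$ with a $1$-handle attached, and let $\epsilon\subset\Sigma'$ be a simple closed curve running once over the handle. For $f\in\Gamma_\Sigma$, the open book $(\Sigma,f)$ and its \emph{positive stabilization} $(\Sigma',\tau_\epsilon f)$ support contactomorphic contact manifolds.
\item[(C2)] An open book with positive monodromy supports a Stein fillable contact structure.
\end{itemize}

Suppose $\chi(\Sigma)<0$, and choose a base point $o\in\partial\Sigma$. Give $\Sigma$ a hyperbolic metric with geodesic boundary. The universal cover, together with its points at infinity, is then a closed disc. Fix a lift $\tilde o$ of $o$, and identify each $a\in\pi_1(\Sigma,o)$ with the endpoint of its lift starting at $\tilde o$. Order the boundary circle of the disc, minus $\tilde o$, from left to right as seen from $\tilde o$. This gives a total order on $\pi_1(\Sigma,o)\setminus\{1\}$. Concretely, if arcs from $\tilde o$ to $a$ and to $b$ meet only at $\tilde o$, then $a<b$ when the arc to $a$ departs on the left. Hence the action of $\Gamma_\Sigma$ on $\pi_1(\Sigma,o)$ preserves the order.

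The lifts of a homotopically nontrivial simple closed curve $c$ are disjoint lines. Each lift $\ell$ cuts off from $\tilde o$ an open interval $I_\ell$ of the boundary circle. The deck transformations preserving $\ell$ form an infinite cyclic group. Let $w_\ell$ be the generator which moves the points of $I_\ell$ to the right. Call $\ell$ \emph{outermost} if no other lift separates it from $\tilde o$. Distinct outermost lifts have disjoint intervals.

The next lemma is the right-veering property of positive twists, which goes back to Thurston; see \cite{hkm,sw,s}. Its use to constrain the curves of a factorization is also the starting point of \cite{w}.

\begin{lem}\label{lem_twist}
Let $a\in\pi_1(\Sigma,o)\setminus\{1\}$.
\begin{enumerate}
\item We have $\tau_c(a)\geq a$.
\item If $\ell$ is an outermost lift of $c$ and $a\in I_\ell$, then $\tau_c(a)\in I_\ell$ and $\tau_c(a)\geq w_\ell a$.
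\item If $\tau_c$ occurs in a positive factorization of $f$, then $\tau_c(a)\leq f(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_r$ be the lifts of $c$ which separate $\tilde o$ from $a$, listed in order from $\tilde o$. The lift of $\tau_c$ fixing $\tilde o$ shears by one period to the right along each lift of $c$, so
\[
\tau_c(a)=w_{\ell_1}\cdots w_{\ell_r}a .
\]
Now $a\in I_{\ell_r}\subset\dots\subset I_{\ell_1}$, and each $w_{\ell_j}$ is an increasing bijection of $I_{\ell_j}$ which moves points to the right. This gives (1) and (2). For (3), write $f=f_2\tau_cf_1$ with $f_1,f_2$ positive or trivial. Since $\tau_c$ preserves the order, (1) gives $f(a)\geq\tau_c(f_1(a))\geq\tau_c(a)$.
\end{proof}

We also use the bigon criterion \cite[Section 1.2]{fm}. If a curve and a properly embedded arc intersect minimally, then they bound no bigon, and a lift of one crosses a lift of the other at most once.

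\section{Restrictions on positive factorizations}\label{sec_restrictions}

\subsection{Crossing a separating arc}

Let $s\subset\Sigma$ be a properly embedded separating arc with an endpoint at $o$. Looking along $s$ from $o$, we see a left piece and a right piece of $\Sigma$. A path with both ends on $s$ defines an element of $\pi_1(\Sigma,o)$ when it is closed up along $s$.

\begin{lem}\label{lem_crossing}
Suppose that $c$ meets $s$ minimally and that $c\cap s\neq\emptyset$. Let $p$ be the point of $c\cap s$ nearest to $o$ along $s$. Let $a$ and $b$ be the classes of the arcs of $c$ which run from $p$ into the left piece and the right piece, respectively, until they next meet $s$. Then $\tau_c(a)\geq b$.
\end{lem}

\begin{proof}
Let $s_0$ be the lift of $s$ at $\tilde o$, and let $\ell$ be the lift of $c$ through the point of $s_0$ above $p$. By the choice of $p$, the line $\ell$ is outermost. Orient it from left to right as seen from $\tilde o$, so that $I_\ell$ lies on its left side. It crosses a sequence of distinct lifts $\dots,s_{-1},s_0,s_1,\dots$ of $s$. Let $q_j$ be the endpoint of $s_j$ above $o$. Then
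\[
q_0=\tilde o,\qquad q_{-1}=a,\qquad q_1=b,\qquad w_\ell q_j=q_{j+N},
\]
where $N=|c\cap s|$.

Since $s$ separates, successive crossings of $c$ with $s$ have opposite signs. So $N$ is even, and the points $q_j$ lie alternately on the right and the left side of $\ell$. In particular $q_j\in I_\ell$ for odd $j$. The arcs $s_j$ are disjoint, so $q_{-1}<q_1<q_3<\cdots$. By Lemma~\ref{lem_twist}(2),
\[
\tau_c(a)\geq w_\ell q_{-1}=q_{N-1}\geq q_1=b. \qedhere
\]
\end{proof}

\subsection{Exchanges}

Let $T$ have genus $g\geq1$ and connected boundary, and let $s\subset\partial T$ be a closed interval. Form $\Sigma_T=T_1\cup T_2$ by gluing two copies of $T$ along $s$, using a reflection of $s$. This is an oriented surface of genus $2g$ with connected boundary, and $s$ is a separating arc in it. Name the endpoints of $s$ so that $T_i$ is the left piece as seen from $o_i$.

Let $G$ be the free group of homotopy classes of paths in $T$ with ends on $s$. It equals $\pi_1(T,o)$ for any $o\in s$. The order on $G\setminus\{1\}$ does not depend on $o$, because the lifts of $s$ are disjoint intervals of the boundary circle. For $a\in G$, write $a_i$ for its copy in $T_i$, regarded as an element of $\pi_1(\Sigma_T,o_1)$ or of $\pi_1(\Sigma_T,o_2)$. The universal cover of $T_i$ embeds in that of $\Sigma_T$, preserving orientation. So for either base point, the map $a\mapsto a_i$ is injective and preserves the order.

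\begin{defin}\label{def_exchange}
Let $\psi\in\Gamma_T$. A class $f\in\Gamma_{\Sigma_T}$ is a \emph{$\psi$-exchange} if, for all $a\in G$,
\[
f(a_1)=\psi(a)_2\ \text{ in }\pi_1(\Sigma_T,o_1),\qquad
f(a_2)=a_1\ \text{ in }\pi_1(\Sigma_T,o_2).
\]
When $\psi$ is the identity, we call $f$ an \emph{exchange}.
\end{defin}

\begin{prop}\label{prop_chain}
If some $\psi$-exchange $f$ is positive, then there are $u,v\in G\setminus\{1\}$, each represented by an embedded arc, such that
\[
u<u^{-1}\leq v<v^{-1}\leq\psi(u).
\]
\end{prop}

\begin{proof}
A twist about a curve disjoint from $s$ preserves the subgroup $\pi_1(T_1,o_1)$, and $f$ does not. So a positive factorization of $f$ contains a twist about a curve $c$ which cannot be isotoped off $s$. Make $c$ meet $s$ minimally.

Let $U\subset G$ be the set of classes of the arcs of $c\cap T_1$, taken with both orientations, and define $V\subset G$ in the same way from $c\cap T_2$. These sets are finite, nonempty and closed under inversion. Neither contains $1$, since there are no bigons. Put $u=\min U$ and $v=\min V$. As $G$ is torsion-free,
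\begin{equation}\label{eq_minmax}
u<u^{-1}\leq\max U,\qquad v<v^{-1}\leq\max V.
\end{equation}

The arcs of $c\cap T_i$ are embedded and disjoint, and so are their lifts starting on a fixed lift of $s$. Their classes therefore increase weakly as the starting point moves from left to right, for an observer on $s$ who faces into $T_i$. This observer has $o_i$ on the left. Hence the two arcs leaving the crossing nearest $o_1$ represent $\min U$ and $\max V$. The two arcs leaving the crossing nearest $o_2$ represent $\min V$ and $\max U$.

Apply Lemma~\ref{lem_crossing} and Lemma~\ref{lem_twist}(3) at each end of $s$:
\begin{align*}
(\max V)_2&\leq\tau_c(u_1)\leq f(u_1)=\psi(u)_2 &&\text{in }\pi_1(\Sigma_T,o_1),\\
(\max U)_1&\leq\tau_c(v_2)\leq f(v_2)=v_1 &&\text{in }\pi_1(\Sigma_T,o_2).
\end{align*}
Thus $\max V\leq\psi(u)$ and $\max U\leq v$. With \eqref{eq_minmax}, this is the claim.
\end{proof}

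\begin{proof}[Proof of Theorem~\ref{thm_obstruction}]
For a positive exchange, Proposition~\ref{prop_chain} would give $u<u$.
\end{proof}

\section{Non-positive open books with positive stabilizations}\label{sec_examples}

\subsection{A braid on two strands}

Form a surface $F$ from the disc $\{|z|\leq4\}\subset\mathbb C$ by replacing the small disc $\{|z-2|\leq\frac12\}$ with a surface $H$ of genus $g$ with connected boundary. Mark the points $\pm1$. A \emph{braid} is a mapping class of $F$ relative to $\partial F$ and to the set $\{\pm1\}$. By isotopy extension, a free homotopy class of loops of unordered pairs of distinct interior points of $F$ determines a conjugacy class of braids. A \emph{positive half twist} is the counterclockwise half twist about an embedded arc joining the marked points. Any conjugate of a positive half twist is another one.

Let $h$ be the positive half twist about $[-1,1]$. Let $k$ be the braid which pushes the point $1$ once counterclockwise around the circle $C=\{|z-2|=1\}$. We take $k$ to be supported in a thin annulus about $C$.

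\begin{lem}\label{lem_braid}
The braid $hk$ is a product of $2g+1$ positive half twists.
\end{lem}

\begin{proof}
Let $\mu$ be the loop in which two antipodal points of the circle $|z|=\frac72$ make half a counterclockwise turn. We compute its conjugacy class of braids in two ways.

First use the pairs $\{\pm\sqrt y\}$. These are pairs of distinct points of $F$ whenever $0<|y|<16$ and $y$ lies outside the disc $E=\{z^2:|z-2|\leq\frac12\}$. The loop $\mu$ arises when $y$ runs counterclockwise around the circle $|y|=\frac{49}4$. In the allowed region, this circle is freely homotopic to the product of two loops based at $y=1$: the unit circle, which surrounds $0$, and the curve $\{z^2:z\in C\}$, which surrounds $E$. The first loop gives $h$. Along the second, the point $1$ runs around $C$ and the point $-1$ runs around $-C$. The circle $-C$ bounds a disc in $F$ disjoint from $C$, so the second loop gives $k$. Thus $\mu$ determines the conjugacy class of $hk$.

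Next use the fibres of the hyperelliptic double cover $\rho\colon F\to\{|y|\leq16\}$. It has $2g+1$ branch values, and can be chosen to equal $z\mapsto z^2$ on $|z|\geq3$. Again $\mu$ arises when $y$ runs around $|y|=\frac{49}4$. In the complement of the branch values, this circle is freely homotopic to a product of conjugates of $2g+1$ small counterclockwise circles, one about each branch value. Near a branch point, $\rho$ is the squaring map in local coordinates, so each of these factors gives a positive half twist.
\end{proof}

\subsection{The lift of the braid}

Let $\Sigma'\to F$ be the double cover, branched at $\pm1$, made by slitting two copies of $F$ along $[-1,1]$ and regluing them crosswise. The imaginary axis divides $F$ into a half-disc $F_-$ on the left and a surface $F_+\supset H$ on the right.

Take $T$ to be $F_+$ slit along $[0,1]$, and take $s\subset\partial T$ to be the union of the two banks of the slit. The preimage of $F_+$ is then $\Sigma_T$, and $o_i$ is the point above $0$ on the upper bank of $T_i$. The preimage of $F_-$ is a disc attached to $\Sigma_T$ along two intervals, that is, a $1$-handle. The preimage $\epsilon$ of $[-1,1]$ is a simple closed curve running once over this handle.

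\begin{proof}[Proof of Theorem~\ref{thm_stabilization}]
A positive half twist is supported in a disc containing both branch points. The preimage of this disc is an annulus, and the half twist lifts to the positive Dehn twist about its core \cite[Section 9.4]{fm}. In particular $h$ lifts to $\tau_\epsilon$. By Lemma~\ref{lem_braid}, the braid $k=h^{-1}(hk)$ therefore has a lift $\varphi$ which fixes $\partial\Sigma'$ pointwise, and $\tau_\epsilon\varphi$ is positive.

Since $k$ is the identity on $F_-$, the map $\varphi$ acts on the handle as a deck transformation. It fixes points of $\partial\Sigma'$, so it is the identity there. Thus $\varphi\in\Gamma_{\Sigma_T}$, and $(\Sigma',\tau_\epsilon\varphi)$ is a positive stabilization of $(\Sigma_T,\varphi)$.

It remains to check that $\varphi$ is an exchange. Let $\lambda_+$ and $\lambda_-$ be paths from $0$ to $\frac32\in\partial H$ which run just above and just below the real axis. The pushed point leaves $1$ heading downward and returns from above, dragging $\lambda_+$ ahead of it. So $k(\lambda_+)$ is homotopic to $\lambda_-$ in $F_+\setminus\{1\}$, relative to its endpoints. Every $a\in G$ is represented by a loop $\gamma$ in $H$ based at $\frac32$ and joined to $s$ along $[1,\frac32]$. As $k$ is the identity on $H$,
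\[
k(\lambda_+\gamma\lambda_+^{-1})\simeq\lambda_-\gamma\lambda_-^{-1}.
\]
The lifts of $\lambda_+\gamma\lambda_+^{-1}$ and $\lambda_-\gamma\lambda_-^{-1}$ based at $o_1$ are $a_1$ and $a_2$, respectively. Their lifts based at $o_2$ are $a_2$ and $a_1$. These are the two conditions of Definition~\ref{def_exchange}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm_main}]
By Theorem~\ref{thm_stabilization}, (C1) and (C2), the open book $(\Sigma_T,\varphi)$ supports a Stein fillable contact structure. By Theorem~\ref{thm_obstruction}, $\varphi$ is not positive.
\end{proof}

\subsection{An infinite family in genus two}

From now on $T$ has genus one.

\begin{lem}\label{lem_torus}
Let $x\subset T$ be a nonseparating simple closed curve. Suppose that $u\in G\setminus\{1\}$ is represented by an embedded arc and that $u<u^{-1}$. Then $\tau_x^n(u)<u^{-1}$ for all $n\geq0$.
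\end{lem}

\begin{proof}
Make the arc meet $x$ minimally. If it misses $x$, then $\tau_x(u)=u$. Otherwise, cut $T$ along $x$ to get a pair of pants with boundary $\partial T\cup x^+\cup x^-$. The arc is cut into segments, which have equally many endpoints on $x^+$ and on $x^-$. Suppose that the two end segments both join $\partial T$ to the same side, say $x^+$. Then some segment joins $x^-$ to itself. By minimality it is not boundary-parallel, so it separates $\partial T$ from $x^+$. It therefore crosses the end segments, which is impossible.

So $u$ and $u^{-1}$ first reach $x$ on opposite sides. Their lifts starting on the base lift of $s$ therefore cross distinct outermost lifts $\ell$ and $\ell'$ of $x$. By minimality they do not cross back, so $u\in I_\ell$ and $u^{-1}\in I_{\ell'}$. These intervals are disjoint and $u<u^{-1}$, so all of $I_\ell$ lies to the left of $u^{-1}$. Finally, $\tau_x^n(u)\in I_\ell$ by Lemma~\ref{lem_twist}(2).
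\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm_main}]
Choose simple closed curves $x,y\subset T$ which cross once, and integers $m,n\geq0$. Put $\psi=\tau_x^m\tau_y^n$. Let $\psi_1\in\Gamma_{\Sigma_T}$ act by $\psi$ on $T_1$ and by the identity on $T_2$. Then $f_{m,n}=\varphi\psi_1$ is a $\psi$-exchange. The class $\tau_\epsilon f_{m,n}=(\tau_\epsilon\varphi)\psi_1$ is positive, so $(\Sigma_T,f_{m,n})$ supports a Stein fillable contact structure by (C1) and (C2).

Suppose that $f_{m,n}$ is positive, and take $u,v$ as in Proposition~\ref{prop_chain}. Lemma~\ref{lem_torus} gives $\tau_y^n(u)<u^{-1}\leq v$. Applying $\tau_x^m$ and using the lemma again, we get
\[
\psi(u)<\tau_x^m(v)<v^{-1}\leq\psi(u),
\]
a contradiction.

The binding is connected, so the first homology of the $3$-manifold is the cokernel of $(f_{m,n})_*-1$ on $H_1(\Sigma_T)=H_1(T)\oplus H_1(T)$. Here $(f_{m,n})_*(a,b)=(b,\psi_*a)$, so this cokernel is
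\[
\operatorname{coker}(\psi_*-1)\cong\mathbb Z/m\mathbb Z\oplus\mathbb Z/n\mathbb Z.
\]
Hence infinitely many distinct manifolds occur.
\end{proof}

\end{document}
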